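\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Hb}{\mathbb{H}_b}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\intseq}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\eqdef}{\triangleq}

\title{Strong Coordination with Near-Optimal Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct codes that achieve the entire strong coordination capacity region of the two-node network, for every target distribution on finite alphabets, with a nearly optimal trade-off between rate, block length, and accuracy. For any fixed $\alpha>0$, an excess rate $\epsilon$ yields a variational distance $\exp(-\Omega(\epsilon^{2+\alpha}n))$ at block length $n$. Each node performs $O(n\log\frac1\epsilon)$ operations, and the code is designed deterministically in time polynomial in $1/\epsilon$. In general, no code of any complexity admits an exponent of $\epsilon$ below two. The codes are pruned polar codes with large kernels whose frozen bits come from a pseudorandom generator.
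\end{abstract}

\section{Introduction}
\label{sec:intro}

Two nodes are strongly coordinated when the law of their $n$ pairs of actions is close, in variational distance, to an i.i.d.\ target~\cite{CPC}. The rates of communication and common randomness that make this possible are known~\cite{Cuff}. Random codes drive the distance to zero exponentially fast, but they are exponentially large.

Bloch, Luzzi, and Kliewer~\cite{BLK} showed that polar codes~\cite{Arikan} reach part of the capacity region with complexity $O(n\log n)$, for uniform binary actions and symmetric channels. The closest earlier work is that of Chou, Bloch, and Kliewer~\cite{CBK}, who reach the whole region, over prime alphabets, by chaining many polar blocks of length $N$ that share their frozen symbols. Their complexity is $O(N\log N)$ per block, their error bounds are governed by $2^{-N^\beta}$ with $\beta<\frac12$, and their rates are obtained as limits. Recent work on fast channel simulation~\cite{SBPW,RPK,ZL} does not constrain the common randomness. For channel and source coding, much more is known: polar codes with large kernels approach the optimal scaling exponent two~\cite{FHMV,GRY}, and achieve a gap $n^{-\rho}$ with error $\exp(-n^\zeta)$ whenever $\zeta+2\rho<1$~\cite{WD,Wang}. These results do not provide the derandomization that coordination requires. Without symmetry, polarization only controls the average over the frozen bits, and recycling those bits along a chain to within a rate $\epsilon$ multiplies the length by about $1/\epsilon$.

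In this paper, we show that an excess rate $\epsilon$ over any point of the region yields a distance at most $4\exp(-c_0\epsilon^{2+\alpha}n)$ with $O(n\log\frac2\epsilon)$ operations (Theorem~\ref{th:main}). At a fixed rate, this means \emph{linear} complexity and \emph{exponentially} small distance. At a vanishing gap, it gives every pair with $\zeta+2\rho<1$ in time $O(n\log n)$. To our knowledge, neither property was known for efficient codes achieving this region. Two observations drive the proof. First, the pruned polarization tree has only about $1/\epsilon$ leaves, and each leaf consists of independent bits, so that the number of corrections needed for exact sampling concentrates exponentially. Second, little information crosses any cut of the tree, so that a short seed can replace the frozen bits and chaining is unnecessary.

Several ingredients are borrowed. Random large kernels, chosen anew at each step and analyzed with a concave potential, come from~\cite{FHMV,GRY,WD}, and pruning from~\cite{Wang}. We prove the variant we need, in which one kernel serves three observations at once. Successive sampling with nested observations follows~\cite{HY,CBK}. Sending the discrepancies between sampled and shared bits is the idea of~\cite{SBPW}, and our rounding is a form of channel upgrading~\cite{TV}. The generator is Nisan's~\cite{Nisan}, and analyzing such generators through the information crossing a cut is due to~\cite{INW}; see~\cite{GS} for an earlier use of pseudorandom generators in coding.

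Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:polar} builds the polarization tree. Section~\ref{sec:coord} describes the coordination code, and states and proves the main result. Section~\ref{sec:disc} discusses its optimality and its limitations.

\section{Notation and Preliminaries}
\label{sec:prelim}

We write $\log$ for the base-two logarithm, $\Hb$ for the binary entropy, $\V(p,q)\eqdef\sum_x|p(x)-q(x)|$, and $\Ber(1|a)\eqdef a\eqdef1-\Ber(0|a)$. For a bit $U$ and an observation $O$ with finitely many values, set
\[
\theta(U|O)\eqdef\E\,|2\Pp(U=1|O)-1|,\qquad \mu(U|O)\eqdef\min\{\theta(U|O),1-\theta(U|O)\}.
\]
The best guess of $U$ from $O$ fails with probability $(1-\theta)/2$, and refining $O$ cannot decrease $\theta$. We use the standard inequalities $|\Hb(x)-\Hb(y)|\le\Hb(|x-y|)$ and
\begin{equation}\label{eq:thetaH}
1-\theta\le\Hh(U|O)\le\Hb\big(\tfrac{1-\theta}{2}\big)\le\sqrt{2(1-\theta)}.
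\end{equation}

Let $G$ be uniform over the invertible binary $\ell\times\ell$ matrices. For $\mathbf u\neq\mathbf u'$, the first $j$ bits of $\mathbf uG$ and $\mathbf u'G$ agree with probability at most $2^{-j}$. Let $\nu^{G,j}$ be the law of the first $j$ bits of $\mathbf UG$ when $\mathbf U\sim\nu$. The leftover hash lemma~\cite{HILL}, applied to the part of $\nu$ on which $\nu(\mathbf u)\le2^{-\sigma}$, gives
\begin{equation}\label{eq:lhl}
\E_G\V(\nu^{G,j},\mathrm{uniform})\le2\nu\{\mathbf u:\nu(\mathbf u)>2^{-\sigma}\}+2^{(j-\sigma)/2}.
\end{equation}

If $a,b$ are independent uniform $2w$-bit integers, the values of $g(x)\eqdef\lfloor((ax+b)\bmod2^{2w})/2^w\rfloor$ at the $w$-bit integers $x$ are uniform and pairwise independent~\cite{Dietz}. With independent copies $g_1,\dots,g_J$ of $g$, Nisan's generator is defined by
\[
\Gamma_0(x)\eqdef x,\qquad\Gamma_j(x)\eqdef\big(\Gamma_{j-1}(x),\Gamma_{j-1}(g_j(x))\big).
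\]
Thus $\Gamma_J$ expands a uniform seed $(x,g_1,\dots,g_J)$ of $(4J+1)w$ bits into $2^J$ strings of $w$ bits, using fewer than $2^J$ multiplications. We need the analysis of~\cite{Nisan} for matrices that are not stochastic.

\begin{lemma}\label{lm:nisan}
For $\tau\in\intseq1{2^J}$ and $f_\tau\in\{0,1\}^w$, let $M_\tau(f_\tau)$ be an $N\times N$ matrix. Assume that every product $M_\tau(f_\tau)\cdots M_{\tau'}(f_{\tau'})$ over consecutive indices has entries in $[0,1]$. If independent uniform strings $f_\tau$ are replaced by the output of $\Gamma_J$, each entry of $\E[M_1(f_1)\cdots M_{2^J}(f_{2^J})]$ changes by at most $(2N)^J2^{-w/2}$.
\end{lemma}
\begin{proof}
Consider an entry of a product over $2^j$ consecutive indices. Take the absolute difference between its average over $x$ under $\Gamma_j(x)$ and its uniform average, and then the expectation over $g_1,\dots,g_j$. Let $e_j$ be the largest such quantity, so that $e_0=0$. For fixed $g_1,\dots,g_{j-1}$, the entry is a sum of $N$ terms $\phi(x)\psi(g_j(x))$, where $\phi,\psi\in[0,1]$ are entries of the two half products. By pairwise independence, $\E_x[\phi(x)\psi(g_j(x))]$ has mean $\E\phi\,\E\psi$ and variance at most $2^{-w}$ over $g_j$. Hence $e_j\le N(2^{-w/2}+2e_{j-1})$, and $e_j+2^{-w/2}\le(2N)^j2^{-w/2}$ follows by induction.
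\end{proof}

The nodes are random-access machines with words of $O(\log n)$ bits, on which integers of $w=O(n)$ bits are multiplied in $O(w)$ operations~\cite[Sec.~4.3.3]{Knuth}. As in~\cite{BLK}, local randomness is free; a draw from a tabulated distribution on boundedly many points counts as one operation. In the design stage, we count arithmetic operations, powers, and comparisons on real numbers.

\section{Joint Polarization with Large Kernels}
\label{sec:polar}

\subsection{One step of polarization}

Fix $\gamma\in(0,\frac1{100}]$ and write $\kappa\eqdef\ell^{1/2+3\gamma}$.

\begin{lemma}\label{lm:kernel}
The following holds for all $\ell$ larger than a constant that depends only on $\gamma$. Let $(\mathbf U,\mathbf O)$ consist of $\ell$ independent copies of any pair $(U,O)$. For each invertible $G$, let $\mathbf U'\eqdef\mathbf UG$ and $\mu_j\eqdef\mu(U'_j|\mathbf O,U'_1,\dots,U'_{j-1})$. Then
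\[
\E_G\sum_{j=1}^\ell\mu_j^\gamma\le\frac\kappa2\,\mu(U|O)^\gamma .
\]
\end{lemma}
\begin{proof}
Write $\theta,\mu,H$ for the parameters and the conditional entropy of $(U,O)$, and define $\theta_j$ like $\mu_j$. Set
\[
s\eqdef\ell^{1/2+\gamma},\qquad\xi\eqdef e^{-s^2/(20\ell)},\qquad\eta\eqdef4\ell^2(\xi+2^{-s}),\qquad T_i\eqdef-\log\Pp(U_i|O_i).
\]
We have $e^x\le1+x+\frac{x^2}2\max(1,e^x)$, and $\sqrt p\ln^2p\le16/e^2$ on $(0,1]$. Therefore $\E\,2^{\lambda T_i}\le\exp(\lambda H\ln2+2.2\lambda^2)$ for $|\lambda|\le\frac12$. By Chernoff's bound with $|\lambda|=s/(6\ell)$, a sum of at most $\ell$ of the $T_i$ deviates from its mean by $s$ in a given direction with probability at most $\xi$.

\emph{Bounds on $1-\theta_j$.} Let $\hat{\mathbf U}$ be the bitwise best guess of $\mathbf U$ from $\mathbf O$. A union bound gives $1-\theta_j\le\ell(1-\theta)$ for all $j$ and $G$. Now let $j\ge\ell H+3s$. Consider the list formed by $\hat{\mathbf U}$ and by all $\mathbf u$ such that $-\sum_{i'\ne i}\log\Pp(u_{i'}|O_{i'})\le\ell H+s$ for some $i$. It has at most $3\ell2^{\ell H+s}$ members. Estimate $\mathbf U$ by $\hat{\mathbf U}$ if it is consistent with $U'_1,\dots,U'_{j-1}$, and otherwise by any consistent member of the list. An error requires $U_i\ne\hat U_i$ for some $i$. It also requires that $\sum_{i'\neq i}T_{i'}>\ell H+s$, or that a member other than $\mathbf U$ be consistent. The event $U_i\neq\hat U_i$ is independent of $G$ and of the other coordinates, so that
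\begin{equation}\label{eq:late}
\E_G(1-\theta_j)\le\ell(1-\theta)(\xi+3\ell2^{-s})\le\eta(1-\theta).
\end{equation}

\emph{Bounds on $\theta_j$.} By the triangle inequality, $\theta_j$ is at most twice the mean distance from uniform of the law of $(U'_1,\dots,U'_j)$ given $\mathbf O$. Let $p_i\eqdef\Pp(U_i=1|O_i)$. Let $\nu_{i,u}$ be the product law with coordinates $\Ber(\cdot|p_{i'})$ for $i'<i$, the constant $u$ at $i$, and uniform bits after $i$. Telescoping shows that the law of $\mathbf U$ given $\mathbf O$ differs from uniform by $\sum_i(p_i-\frac12)(\nu_{i,1}-\nu_{i,0})$. Since $p_i$ is independent of $\nu_{i,0},\nu_{i,1}$,
\[
\theta_j\le\theta\sum_{i=1}^\ell\E_{\mathbf O}\V\big(\nu_{i,1}^{G,j},\nu_{i,0}^{G,j}\big).
\]
In particular, $\theta_j\le2\ell\theta$ for all $j$ and $G$. Now let $j\le\ell H-3s$. For a sample of $\nu_{i,u}$, and with $\mathbf O$ random, $-\log\nu_{i,u}$ is distributed as $T_1+\dots+T_{i-1}+\ell-i$, whose mean is at least $\ell H-1$. Applying \eqref{eq:lhl} with $\sigma=\ell H-1-s$ yields
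\begin{equation}\label{eq:early}
\E_G\theta_j\le2\ell\theta\,(2\xi+2^{1/2-s})\le\eta\theta .
\end{equation}

\emph{Summation.} If some index satisfies $j\ge\ell H+3s$, then \eqref{eq:thetaH} gives $\theta\ge1-H\ge1/\ell$, so that $1-\theta\le\ell\mu$. If some index satisfies $j\le\ell H-3s$, then $1-\theta\ge H^2/2\ge1/\ell$, so that $\theta\le\ell\mu$. By \eqref{eq:late} and \eqref{eq:early}, $\E_G\mu_j\le\eta\ell\mu$ for all such indices. At most $7s$ indices remain, and they satisfy $\mu_j\le2\ell\mu$. By Jensen's inequality,
\[
\E_G\sum_j\mu_j^\gamma\le\big(7s(2\ell)^\gamma+\ell(\eta\ell)^\gamma\big)\mu^\gamma .
\]
The first term in parentheses is at most $14\ell^{1/2+2\gamma}$, and the second vanishes as $\ell\to\infty$.
\end{proof}

From now on, $\ell$ is a fixed power of two to which Lemma~\ref{lm:kernel} applies.

We next shorten the observations while keeping the posteriors exact. Let $Q\ge4$ be an integer and $p\eqdef\Pp(U=1|O)$. Given $O$, let $A$ take the values $\lfloor Qp\rfloor/Q$ and $\lceil Qp\rceil/Q$ with mean $p$, and let $U$ have law $\Ber(\cdot|A)$ given $(O,A)$. This joint law has the correct marginal for $(U,O)$. Hence $A$ can be generated from $(U,O)$ and fresh randomness; we call it a \emph{rounding given $O$}.

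Consider three observations $O^{(1)},O^{(2)},O^{(3)}$ of $U$, each a function of the next. Let $S\eqdef\lfloor Q\,\Pp(U=1|O^{(1)})\rfloor/Q$, let $A$ be a rounding given $O^{(2)}$, and let $B$ be a rounding given $(O^{(3)},A)$. The \emph{labels} of $U$ are
\[
\Lambda^{(1)}\eqdef S,\qquad\Lambda^{(2)}\eqdef(S,A),\qquad\Lambda^{(3)}\eqdef(S,A,B).
\]
By construction,
\begin{equation}\label{eq:exact}
\Pp(U=1|O^{(2)},\Lambda^{(2)})=A,\qquad\Pp(U=1|O^{(3)},\Lambda^{(3)})=B,
\end{equation}
and the same identities hold if we condition on the labels alone.

\begin{lemma}\label{lm:round}
For $r\in\{1,2,3\}$, replacing $O^{(r)}$ by $\Lambda^{(r)}$ changes $\theta(U|\cdot)$ by at most $4/Q$ and $\Hh(U|\cdot)$ by at most $\Hb(2/Q)$.
\end{lemma}
\begin{proof}
Let $p_r\eqdef\Pp(U=1|O^{(r)})$. By concavity of $\Hb$, it suffices to show that $\E|\Pp(U=1|\Lambda^{(r)})-p_r|\le2/Q$. For $r=1$, both probabilities lie in $[S,S+1/Q]$. For $r=2$, we have $|A-p_2|\le1/Q$. For $r=3$, let $p'\eqdef\Pp(U=1|O^{(3)},A)$, so that $|B-p'|\le1/Q$. Let $d$ be the distance $\V$ between the laws of $A$ given $(O^{(2)},U=1)$ and given $(O^{(2)},U=0)$. Since $A$ is generated from $(U,O^{(2)})$, Bayes' rule gives
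\[
\E|p'-p_3|=\E[p_3(1-p_3)d]\le\E[p_2(1-p_2)d]=\E|A-p_2|\le1/Q,
\]
where the first inequality uses concavity and $\E[p_3|O^{(2)}]=p_2$.
\end{proof}

\subsection{The polarization tree}
\label{sec:tree}

Let $(X_i,V_i,Y_i)$, $i\in\intseq1n$, be i.i.d.\ with law $q_{XVY}$, where $X\to V\to Y$ and $V$ is written with $k$ bits. Set $Z_i\eqdef(X_i,Y_i)$. Let $\delta\eqdef2^{-J}$ and $Q\eqdef\delta^{-2}$, and let $D$ be the least integer such that $(\ell/\kappa)^D\ge\delta^{-1-\gamma}$. We assume that $\ell^D$ divides $n$.

A \emph{vertex} at depth $d$ consists of $n/\ell^d$ \emph{cells}, the $i$-th of which covers the positions $\intseq{(i-1)\ell^d+1}{i\ell^d}$. Each cell $c$ carries a bit $U_c$, three observations $O_c^{(r)}$, and labels $\Lambda_c^{(r)}$ generated as above with fresh randomness. Cells are produced by \emph{gates}.
\begin{itemize}
\item There are $k$ vertices at depth $0$. The gate at position $i$ outputs the $i$-th cell of each of them. Its $j$-th output carries the $j$-th bit of $V_i$. Here $O^{(1)}$ is formed by the first $j-1$ bits of $V_i$, $O^{(2)}\eqdef(O^{(1)},X_i)$, and $O^{(3)}\eqdef(O^{(2)},Y_i)$.
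\item \emph{Splitting} a vertex $t$ with an invertible matrix $G_t$ creates $\ell$ children. The $i$-th gate takes the cells $(i-1)\ell+1,\dots,i\ell$ of $t$ as inputs and outputs the $i$-th cell of each child. The vector of output bits is the vector of input bits times $G_t$. For the $j$-th output, $O^{(r)}$ is formed by the labels $\Lambda^{(r)}$ of the $\ell$ inputs and the first $j-1$ output bits.
\end{itemize}
The cells of a vertex $t$ cover disjoint positions, so they are i.i.d., with a law that does not depend on $n$. Let $\theta_t^{(r)},\mu_t^{(r)},H_t^{(r)}$ be the parameters and the conditional entropy of $U_c$ given $\Lambda_c^{(r)}$ for these cells, and set $\Phi_t\eqdef\sum_{r=1}^3(\mu_t^{(r)})^\gamma$. Call $t$ \emph{polarized} if $\mu_t^{(r)}\le\delta$ for all $r$.

We split every unpolarized vertex of depth less than $D$, using the first matrix in lexicographic order that minimizes the sum of $\Phi$ over the children. The other vertices are \emph{leaves}; together they contain $kn$ cells. Let $L$ be the total number of vertices and $d(t)$ the depth of $t$.

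\begin{proposition}\label{prop:tree}
There is $\delta_0\in(0,\frac14]$, depending only on $\gamma$ and $k$, such that the following holds for $\delta\le\delta_0$.
\begin{enumerate}
\item $\ell^D\le\delta^{-2-17\gamma}$ and $L\le\delta^{-1-17\gamma}$.
\item The unpolarized leaves contain at most $3k\delta n$ cells.
\item For $r=1,2,3$, the sum $\sum_{t\text{ leaf}}\ell^{-d(t)}H_t^{(r)}$ is within $\delta$ of $\Hh(V)$, $\Hh(V|X)$, $\Hh(V|XY)$, respectively.
\item The tree, its matrices, and the laws of its cells are computed from $q_{XVY}$ in $\delta^{-O(1)}$ operations.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $t$ be split, so that $\Phi_t>\delta^\gamma$. Apply Lemma~\ref{lm:kernel} to each of the three labels of $t$ and add the results. With Lemma~\ref{lm:round} and $(x+y)^\gamma\le x^\gamma+y^\gamma$, this shows that the sum of $\Phi$ over the children is at most
\[
\tfrac\kappa2\Phi_t+3\ell(4\delta^2)^\gamma\le\kappa\Phi_t
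\]
for small $\delta$. The sum of $\Phi$ at depth $d$ is therefore at most $3k\kappa^d$, and at most $3k\delta^{-\gamma}\kappa^d$ vertices at that depth are unpolarized. Taking $d=D$ proves 2).

Since $(2+16\gamma)(\frac12-3\gamma)\ge1+\gamma$, the minimality of $D$ gives $\ell^D\le\ell\delta^{-2-16\gamma}$. Then $\kappa^D\le\ell^D\delta^{1+\gamma}\le\ell\delta^{-1-15\gamma}$, and
\[
L\le k+\ell\sum_{d<D}3k\delta^{-\gamma}\kappa^d\le k+3k\ell^2\delta^{-1-16\gamma}.
\]
This proves 1) for small $\delta$.

By the chain rule, the entropies $\Hh(U_c|O^{(r)}_c)$ of the outputs of a gate add up to $\ell H_t^{(r)}$ when the gate splits $t$. At depth $0$ they add up to the entropy named in 3). By Lemma~\ref{lm:round}, passing to labels costs at most $k\Hb(2\delta^2)$ per depth in the weighted sum. Since $D=O(J)$, the total is at most $\delta$ for small $\delta$.

Finally, the law of the bit and labels of a cell is a table of size at most $2(Q+1)^3$. For each of the fewer than $2^{\ell^2}$ matrices, the tables of the children follow by enumerating the values of $\ell$ inputs. This takes $LQ^{O(\ell)}$ operations in all.
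\end{proof}

\subsection{Successive sampling}

The law $\Pp$ defined above starts from $V^n$. It can also be generated without $V^n$, in the order of successive cancellation. To \emph{visit} a vertex, first draw the labels of its cells given their observations. If the vertex is a leaf, then draw its bits. Otherwise, visit its children in order and compute its bits with $G_t^{-1}$. The vertices at depth $0$ are visited in order. Every observation is then available when it is needed. Conditional laws given events of probability zero are fixed arbitrarily.

\begin{lemma}\label{lm:factor}
On configurations whose bits satisfy the relations of the gates, the law of $Z^n$, the bits, and the labels $\Lambda^{(3)}$ is
\begin{equation}\label{eq:back}
q_{Z^n}(\mathbf z)\prod_c\Pp(\Lambda^{(3)}_c|O^{(3)}_c)\prod_{c\text{ in a leaf}}\Ber(U_c|B_c),
\end{equation}
and the law of $X^n$, the bits, and the labels $\Lambda^{(2)}$ is
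\begin{equation}\label{eq:forw}
q_{X^n}(\mathbf x)\prod_c\Pp(\Lambda^{(2)}_c|O^{(2)}_c)\prod_{c\text{ in a leaf}}\Ber(U_c|A_c).
\end{equation}
\end{lemma}
\begin{proof}
Drop the superscript $(3)$, and consider a configuration of positive probability. By definition, this probability is $q_{Z^n}(\mathbf z)\,q_{V^n|Z^n}(\mathbf v|\mathbf z)\prod_c\Pp(\Lambda_c|O_c,U_c)$. By \eqref{eq:exact}, every cell satisfies
\[
\Pp(\Lambda_c|O_c,U_c)=\Pp(\Lambda_c|O_c)\,\frac{\Ber(U_c|B_c)}{\Pp(U_c|O_c)} .
\]
The product of $\Pp(U_c|O_c)$ over the outputs of a gate is $q_{V|Z}(v_i|z_i)$ at depth $0$. For any other gate, it is the product of $\Ber(U_c|B_c)$ over the inputs, because the inputs are independent and $G_t$ is invertible. After cancellation, we are left with \eqref{eq:back}. Now \eqref{eq:back} is the law of the visiting procedure, so it sums to one and must vanish outside the support of $\Pp$. The proof of \eqref{eq:forw} is identical, since neither $Y^n$ nor the $B_c$ are used to generate the labels $\Lambda^{(2)}$.
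\end{proof}

\section{Strong Coordination with Near-Optimal Scaling}
\label{sec:coord}

\subsection{The two-node network}

Fix a target $q_{XY}$ on finite alphabets $\mathcal X\times\mathcal Y$. Node $X$ observes $X^n\sim q_{X^n}$. A code of length $n$ and rates $(R,R_0)$ gives both nodes at most $nR_0$ uniform bits, independent of $X^n$. Node $X$ sends a message of at most $nR$ bits to node $Y$, which outputs $Y^n$. Both nodes may randomize locally. We write $p_{X^nY^n}$ for the induced law. Rates are achievable if $\V(p_{X^nY^n},q_{X^nY^n})\to0$ along a sequence of such codes.

\begin{theorem}[\cite{Cuff}]\label{th:cuff}
The closure $\mathcal R(q_{XY})$ of the set of achievable rates consists of the pairs $(R,R_0)$ with $R_0\ge0$ for which
\begin{equation}\label{eq:region}
R\ge\I(X;V)\quad\text{and}\quad R+R_0\ge\I(XY;V)
\end{equation}
for some $V$ such that $X\to V\to Y$ and $|\mathcal V|\le|\mathcal X||\mathcal Y|+1$.
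\end{theorem}

\subsection{Coding scheme}

Fix $V$ as in Theorem~\ref{th:cuff}, let $k\eqdef\lceil\log(|\mathcal X||\mathcal Y|+1)\rceil$, and build the tree of Section~\ref{sec:tree} with $\delta\le\delta_0$. Let $n$ be a power of two such that
\begin{equation}\label{eq:n}
n\ge\delta^{-2-18\gamma}.
\end{equation}
By Proposition~\ref{prop:tree}, $\ell^D$ divides $n$ and $L\le\delta^{1+\gamma}n$. Since $\theta_t^{(1)}\le\theta_t^{(2)}\le\theta_t^{(3)}$, the following sets partition the cells of the leaves:
\begin{align*}
F_1&:\ \text{polarized leaves with }\theta^{(3)}_t\le\delta;\\
F_2&:\ \text{polarized leaves with }\theta^{(2)}_t\le\delta\text{ and }\theta^{(3)}_t\ge1-\delta;\\
F_3&:\ \text{polarized leaves with }\theta^{(1)}_t\le\delta\text{ and }\theta^{(2)}_t\ge1-\delta,\text{ and all unpolarized leaves};\\
F_4&:\ \text{polarized leaves with }\theta^{(1)}_t\ge1-\delta.
\end{align*}
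The first three sets are the analogues of the frozen, shared, and transmitted positions of~\cite{BLK}.

\smallskip\noindent\textbf{Common randomness.}
Each cell $c\in F_1\cup F_2$ receives a bit $W_c$ known to both nodes. On $F_2$, these are independent uniform bits. For $F_1$, cut $\intseq1n$ into $2^J$ consecutive \emph{segments} of length $\delta n$. Assign each cell, and the gate that outputs it, to the segment containing the last position it covers. A segment has at most
\[
\sum_{t\text{ leaf}}(\delta n\ell^{-d(t)}+1)\le(k+1)\delta n
\]
cells in leaves. Let $w\eqdef K\delta n$, where the integer constant $K\ge k+1$ is chosen in Lemma~\ref{lm:prg}. The nodes share a seed for $\Gamma_J$. The cells of $F_1$ in segment $\tau$ use distinct bits of its $\tau$-th output string.

The \emph{default} of a cell is $W_c$ on $F_1\cup F_2$, and the best guess of $U_c$ from $S_c$ on $F_4$. A \emph{discrepancy} is a cell of $F_1\cup F_2\cup F_4$ whose bit differs from its default. Set $\Delta\eqdef9k\delta n$, and define
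\[
\pi(u,u'|a)\eqdef\tfrac12\big(1-|2a-1|\big)\ind{u=u'}+\tfrac12|2a-1|\,\ind{u=\hat a},\qquad\hat a\eqdef\ind{a>\tfrac12}.
\]
Under $\pi(\cdot,\cdot|a)$, the first bit has law $\Ber(\cdot|a)$, the second is uniform, and they differ with probability $|a-\frac12|$.

\smallskip\noindent\textbf{Operation at node $X$.}
The node visits the tree and draws the labels $(S_c,A_c)$ from $\Pp(\Lambda_c^{(2)}|O_c^{(2)})$. It draws $U_c$ from $\Ber(\cdot|A_c)$ on $F_3\cup F_4$, and from $2\pi(\cdot,W_c|A_c)$ on $F_1\cup F_2$. It sends the bits of $F_3$ and the list of discrepancies; a list longer than $\Delta$ is replaced by the empty list. To encode the list, the $kn$ cells of the leaves are cut into runs of length $2^J$. In each run, every discrepancy is written as a $1$ followed by a $J$-bit offset, and a $0$ closes the run. The result is padded to $k\delta n+(J+1)\Delta$ bits.

\smallskip\noindent\textbf{Operation at node $Y$.}
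The node visits the tree and computes only the labels $S_c$, which are functions of $O_c^{(1)}$. It reads the bits of $F_3$ in the message. It sets the other bits of the leaves to their defaults, flipped at the listed cells. It then passes the resulting sequence $V^n$ through the memoryless channel $q_{Y|V}$, with an arbitrary output on invalid symbols. If there are at most $\Delta$ discrepancies, induction along the visit shows that both nodes hold the same bits.

\smallskip
The scheme leads to the main result of this paper.

\begin{theorem}\label{th:main}
For every $\alpha>0$, there is a constant $c_0>0$, depending only on $\alpha,|\mathcal X|,|\mathcal Y|$, with the following property. Take any $q_{XY}$, any $(R,R_0)\in\mathcal R(q_{XY})$, any $\epsilon\in(0,1)$, and any power of two $n$ with $c_0\epsilon^{2+\alpha}n\ge1$. Then there is a code of length $n$ and rates $(R+\epsilon,R_0)$ such that
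\[
\V(p_{X^nY^n},q_{X^nY^n})\le4\exp(-c_0\epsilon^{2+\alpha}n).
\]
Each node performs $O(n\log\frac2\epsilon)$ operations. Given a law $q_{XVY}$ as in Theorem~\ref{th:cuff}, a deterministic algorithm designs the code in $(2/\epsilon)^{O(1)}$ operations. The implied constants depend only on $\alpha,|\mathcal X|,|\mathcal Y|$.
\end{theorem}

\subsection{Proof of Theorem~\ref{th:main}}

We start with the rates. Let $m$ be the length of the message and $m_0$ the number of common random bits used by the scheme.

\begin{lemma}\label{lm:rates}
$m\le n\I(X;V)+O(\delta Jn)$ and $m_0\le n\I(V;Y|X)+O(\delta Jn)$.
\end{lemma}
\begin{proof}
For a polarized leaf, \eqref{eq:thetaH} gives $|\ind{\theta_t^{(r)}\le\delta}-H_t^{(r)}|\le\Hb(\delta)=O(\delta J)$. Let $n_r$ count the cells of polarized leaves with $\theta_t^{(r)}\le\delta$. By Proposition~\ref{prop:tree}, $n_1,n_2,n_3$ are within $O(\delta Jn)$ of $n\Hh(V)$, $n\Hh(V|X)$, $n\Hh(V|XY)$. Moreover, $|F_3|\le n_1-n_2+3k\delta n$ and $|F_2|=n_2-n_3$. The list and the seed each take $O(\delta Jn)$ bits.
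\end{proof}

To analyze the distance, we add the bits $W_c$ to the law $\Pp$. Write $\pi(u,u'|a)=\Ber(u|a)\,\omega(u'|u,a)$, where $\omega$ is a conditional distribution. Under $\Pp$, each $W_c$ with $c\in F_1\cup F_2$ is drawn from $\omega(\cdot|U_c,A_c)$ with fresh randomness. For every cell in a leaf, define the cost
\[
C_c\eqdef\ind{c\text{ is a discrepancy}}+2|A_c-B_c|\,\ind{c\in F_1},
\]
and let $C\eqdef\sum_cC_c$. For $\mathbf z$ with $q_{Z^n}(\mathbf z)>0$ and $\mathbf f\in\{0,1\}^{F_1}$, set
\[
\varphi_{\mathbf z}(\mathbf f)\eqdef2^{|F_1|}\,\Pp(W_{F_1}=\mathbf f,\ C\le\Delta\mid Z^n=\mathbf z).
\]
The average of $\varphi_{\mathbf z}$ over uniform $\mathbf f$ is $\Pp(C\le\Delta|Z^n=\mathbf z)$. We write $\E_\Gamma\varphi_{\mathbf z}$ for its average when $\mathbf f$ comes from the generator.

\begin{lemma}\label{lm:lower}
The law induced by the code satisfies $p_{X^nY^n}(\mathbf z)\ge q_{Z^n}(\mathbf z)\,\E_\Gamma\varphi_{\mathbf z}$.
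\end{lemma}
\begin{proof}
Under $\Pp$, the law of $X^n$, the bits, the labels $\Lambda^{(2)}$, and the $W_c$ is \eqref{eq:forw} with $\Ber(U_c|A_c)$ replaced by $\pi(U_c,W_c|A_c)$ on $F_1\cup F_2$. This is exactly the law produced by node $X$ when all the $W_c$ are uniform, mutually independent, and independent of $X^n$. Under $\Pp$, the law of $Y^n$ given these variables is $q_{Y^n|V^n}$, because $X\to V\to Y$. Node $Y$ uses this same law whenever there are at most $\Delta$ discrepancies. Their number is at most $C$. Hence, when the generator supplies $\mathbf f$, the code produces $\mathbf z$ with probability at least
\[
\Pp(Z^n=\mathbf z,\ C\le\Delta\mid W_{F_1}=\mathbf f)=q_{Z^n}(\mathbf z)\varphi_{\mathbf z}(\mathbf f).
\]
It remains to average over the seed.
\end{proof}

Next, we show that the cost rarely exceeds $\Delta$. Different leaves may be dependent, but there are few of them.

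\begin{lemma}\label{lm:cost}
$\Pp(C>\Delta)\le\exp(-\delta n/L)$.
\end{lemma}
\begin{proof}
A cell of $F_1\cup F_2$ is a discrepancy with probability $\E|A_c-\frac12|=\theta^{(2)}_t/2\le\delta/2$. For a cell of $F_4$, this probability is $(1-\theta_t^{(1)})/2\le\delta/2$. On $F_1$, we have $2\E|A_c-B_c|\le\theta_t^{(2)}+\theta_t^{(3)}\le2\delta$. Thus $C_c\in[0,3]$ and $\E C_c\le3\delta$, so that $\E e^{C_c/3}\le1+(e-1)\delta\le e^{2\delta}$. The costs within one leaf are independent. H\"older's inequality over the at most $L$ leaves gives
\[
\E e^{C/(3L)}\le\prod_{t\text{ leaf}}\Big(\prod_{c\in t}\E e^{C_c/3}\Big)^{1/L}\le e^{2k\delta n/L}.
\]
Since $\Delta=9k\delta n$, Markov's inequality yields $\Pp(C>\Delta)\le e^{-k\delta n/L}$.
\end{proof}

Finally, we show that pseudorandom bits on $F_1$ are as good as uniform ones. We do so separately for each sequence of actions $\mathbf z$.

\begin{lemma}\label{lm:prg}
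If the constant $K$ is large enough, then for every $\mathbf z$ with $q_{Z^n}(\mathbf z)>0$,
\[
\big|\E_\Gamma\varphi_{\mathbf z}-\Pp(C\le\Delta|Z^n=\mathbf z)\big|\le e^{-\delta n}.
\]
\end{lemma}
\begin{proof}
Fix $\mathbf z$, and set $W_c=f_c$ on $F_1$. A configuration gives every cell a bit $U_c$ and a label $\Lambda_c^{(3)}$, and also a bit $W_c$ if $c\in F_2$. By \eqref{eq:back}, $\varphi_{\mathbf z}(\mathbf f)$ is the sum over configurations of $\ind{C\le\Delta}\,e^C$ times the product of the following factors:
\begin{enumerate}
\item[(a)] for every cell, $\Pp(\Lambda_c^{(3)}|O_c^{(3)})$;
\item[(b)] for every cell outside the leaves, the indicator that $U_c$ is the bit obtained by applying $G_t^{-1}$ to the outputs of the gate that $c$ enters;
\item[(c)] for every cell in a leaf, $e^{-C_c}\Ber(U_c|B_c)$, multiplied by $\omega(W_c|U_c,A_c)$ if $c\in F_2$ and by $2\omega(f_c|U_c,A_c)$ if $c\in F_1$.
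\end{enumerate}
Each factor is attached to one variable: $\Lambda_c^{(3)}$ in (a), and $U_c$ in (b) and (c), together with $W_c$ on $F_2$. Its other arguments come earlier in the visiting order. Moreover, \emph{each factor sums to at most one over its own variable}. This needs proof only for (c) on $F_1$. There, $\sum_u\Ber(u|A_c)\,\omega(f_c|u,A_c)=\frac12$, so that
\[
\sum_u\Ber(u|B_c)\,2\omega(f_c|u,A_c)\le1+2|A_c-B_c|\le e^{2|A_c-B_c|},
\]
while $C_c\ge2|A_c-B_c|$.

We now write $\varphi_{\mathbf z}$ as a product of matrices. Give the factors (a) and (c) of a cell to the gate that outputs it, and the factor (b) to the gate that it enters. The factors of a gate then involve no cells other than its inputs and outputs. For $\tau\in\intseq0{2^J}$, say that a cell \emph{crosses cut $\tau$} if it is output in a segment of index at most $\tau$ and enters a gate in a later segment. The outputs of that gate cover both positions $\tau\delta n$ and $\tau\delta n+1$. Each split vertex has at most one such gate, so at most $\ell L$ cells cross any cut. A \emph{state} at cut $\tau$ consists of the bits and labels of these cells and of a counter in $\{0,\frac1Q,\dots,\Delta\}$. The number of states is at most
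\[
N\eqdef(\Delta Q+1)\big(2(Q+1)^3\big)^{\ell L}.
\]

Let $\sigma$ and $\sigma'$ be states at cuts $\tau-1$ and $\tau$. If they disagree on a cell that crosses both cuts, set $M_\tau(\sigma,\sigma')\eqdef0$. Otherwise, $M_\tau(\sigma,\sigma')$ is the product of the factors of the gates in segment $\tau$, summed over those values of their cells that meet two conditions:
\begin{itemize}
\item the values agree with $\sigma$ and $\sigma'$;
\item the total cost of the leaf cells in the segment equals the increase of the counter.
\end{itemize}
We pad $M_\tau$ with zeros to size $N\times N$. It depends on $\mathbf f$ only through the bits used in segment $\tau$, that is, through the $\tau$-th string.

Costs are nonnegative multiples of $1/Q$. A product $M_\tau\cdots M_{\tau'}$ therefore has the same description, with the segments $\tau,\dots,\tau'$ in place of one segment. In an entry of this product, the sum runs over the cells that are output in these segments and do not cross cut $\tau'$. All factors attached to the variables of these cells are present. The remaining factors are at most one. Drop them, drop the condition on the counter, and sum the variables in the reverse of the visiting order. This shows that the entry lies in $[0,1]$, so Lemma~\ref{lm:nisan} applies.

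No cell crosses cut $0$ or cut $2^J$, so the states there are just counters, and
\[
\varphi_{\mathbf z}(\mathbf f)=\sum_{y\in\{0,1/Q,\dots,\Delta\}}e^y\,\big[M_1\cdots M_{2^J}\big](0,y).
\]
By Lemma~\ref{lm:nisan}, the quantity to be bounded is at most $e^\Delta(2N)^{J+1}2^{-w/2}$. From $L\le\delta^{1+\gamma}n$ and $\delta n\ge\sqrt n$, we obtain
\[
\Delta+(J+1)\ln(2N)=O(\delta n+J^2L+J\log n)=O(\delta n).
\]
The implied constant does not involve $K$, and $w=K\delta n$, which proves the claim.
\end{proof}

We can now conclude. By Lemmas~\ref{lm:lower}, \ref{lm:cost}, and~\ref{lm:prg}, and the bound on $L$ in Proposition~\ref{prop:tree},
\begin{equation}\label{eq:final}
\V(p_{X^nY^n},q_{X^nY^n})=2\sum_{\mathbf z}\big(q_{Z^n}(\mathbf z)-p_{X^nY^n}(\mathbf z)\big)^+
\le2\Pp(C>\Delta)+2e^{-\delta n}\le4\exp(-\delta^{2+17\gamma}n).
\end{equation}
If $m_0>\lfloor nR_0\rfloor$, node $X$ draws the missing common bits itself and appends them to the message, which does not change the induced law. By Lemma~\ref{lm:rates} and \eqref{eq:region}, the message then has length
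\[
\max\{m,\ m+m_0-\lfloor nR_0\rfloor\}\le n(R+K'\delta J)
\]
for a constant $K'$. Take $\gamma\eqdef\min\{\frac\alpha{21},\frac1{100}\}$, and let $\delta=2^{-J}\le\delta_0$ be the largest value with $K'\delta J\le\epsilon$. Then $\delta=\Omega(\epsilon^{1+\gamma})$. Since $(1+\gamma)(2+18\gamma)\le2+\alpha$, we have $\delta^{2+18\gamma}\ge c_0\epsilon^{2+\alpha}$ for a constant $c_0>0$. The hypothesis on $n$ thus implies \eqref{eq:n}, and \eqref{eq:final} gives the stated distance.

The tree has at most $k(D+1)n=O(n\log\frac2\epsilon)$ cells, and each takes $O(1)$ operations once the conditional laws are tabulated. The generator takes $O(2^Jw)=O(n)$ operations, and the list takes $O(n)$. The cost of the design, tables included, follows from part 4) of Proposition~\ref{prop:tree}.\hfill$\blacksquare$

\section{Discussion}
\label{sec:disc}

The exponent $2+\alpha$ in Theorem~\ref{th:main} cannot be replaced by any number below two. Indeed, the choice $V=Y$ shows that $(\I(X;Y),\Hh(Y|X))\in\mathcal R(q_{XY})$, and the following converse applies at this point. It is a standard information-spectrum bound; see~\cite{CRBT} for sharper asymptotics of channel simulation.

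\begin{proposition}\label{prop:converse}
Assume that $\log\frac{q_{XY}(X,Y)}{q_X(X)q_Y(Y)}$ has positive variance. There are $c_1,\epsilon_1>0$ such that, for $0<\epsilon\le\epsilon_1$ and $n\ge\epsilon^{-2}$, every code with communication rate $\I(X;Y)+\epsilon$ and any amount of common randomness satisfies
\[
\V(p_{X^nY^n},q_{X^nY^n})\ge\exp(-c_1\epsilon^2n).
\]
\end{proposition}
\begin{proof}
Write $I\eqdef\I(X;Y)$. Let $\mathcal A$ be the set of pairs $(\mathbf x,\mathbf y)$ in the support of $q_{X^nY^n}$ whose information density is at least $n(I+2\epsilon)$. For each $\mathbf y$, the corresponding section of $\mathcal A$ has $q_{X^n}$-probability at most $2^{-n(I+2\epsilon)}$. Let $r_i$ be the output law of node $Y$ on message $i$, averaged over the common randomness. Then $p_{X^nY^n}(\mathbf x,\mathbf y)\le q_{X^n}(\mathbf x)\sum_ir_i(\mathbf y)$, so that $p_{X^nY^n}(\mathcal A)\le2^{-\epsilon n}$.

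By the central limit theorem, there is $p_0\in(0,1)$ such that the information density of $b$ pairs exceeds $bI+3\sqrt b$ with probability at least $p_0$, for all large $b$. Split the positions into $h\eqdef\lceil\epsilon^2n\rceil\le2\epsilon^2n$ groups, each of size at least $n/(2h)\ge1/(4\epsilon^2)$. If the above event occurs in every group, the total density exceeds $nI$ by at least $3\sqrt{hn/2}\ge2\epsilon n$. Hence, for small $\epsilon$,
\[
\V(p_{X^nY^n},q_{X^nY^n})\ge2\big(p_0^{2\epsilon^2n}-2^{-\epsilon n}\big)\ge p_0^{2\epsilon^2n}.\qedhere
\]
\end{proof}

As an illustration, let $X$ be a uniform bit and let $Y$ be its output through an erasure channel with erasure probability strictly between $0$ and $1$. The codes of~\cite{BLK} then only reach $R\ge1$, and those of~\cite{CBK} reach the whole region asymptotically. Theorem~\ref{th:main} comes within $n^{-\rho}$ of every point of the region with distance $\exp(-n^\zeta)$, for all $\rho,\zeta>0$ with $\zeta+2\rho<1$ and all large powers of two $n$. By Proposition~\ref{prop:converse}, no codes do so when $\zeta+2\rho>1$.

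\begin{remark}
With unlimited common randomness and messages of variable length, the scheme becomes exact. Take $V=Y$, use uniform bits on $F_1$, and send the full list of discrepancies without padding. The proof of Lemma~\ref{lm:lower} then gives $p_{X^nY^n}=q_{X^nY^n}$, and the proof of Lemma~\ref{lm:cost} bounds the expected size of the list by $k\delta n/2$. With the smallest $\delta$ allowed by \eqref{eq:n}, any discrete memoryless channel with i.i.d.\ inputs is simulated exactly with $n\I(X;Y)+O(n^{1/2+\alpha})$ bits on average and $O(n\log n)$ operations.
\end{remark}

The result has two limitations. The kernel size $\ell$, and with it all the constants, grows very quickly as $\alpha$ decreases, so the codes are not meant for practical block lengths. In addition, Proposition~\ref{prop:converse} only concerns the face $R=\I(X;Y)$ of the region. Whether efficient codes can attain $\alpha=0$, and ultimately the optimal second-order rates, remains open.

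\end{document}
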